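\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Str}{\mathrm{Tr}_s}
\newcommand{\str}{\mathrm{tr}_s}
\newcommand{\StrV}{{}^{\V}\mathrm{Tr}_s}
\newcommand{\rint}{{}^{\V}\!\!\!\int}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\etar}{\eta_{\mathrm{reg}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
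\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The index formula on Lie manifolds]{Transverse regularity of heat kernels and the index formula on Lie manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an index formula for every Fredholm Dirac operator on every manifold with a Lie structure at infinity. Its eta term is obtained by first integrating the trace defect over time and then renormalizing. The formula of Bohlen and Schrohe performs these operations in the opposite order, and we examine when this is permitted. To a Lie manifold we attach a transverse exponent. If it is finite, the heat kernel is smooth up to the boundary, and the renormalized heat supertrace converges to the Fredholm index whenever the gap in the essential spectrum exceeds an explicit multiple of the exponent. Neither hypothesis can be omitted. We construct a Hausdorff groupoid, integrating a Lie structure, whose heat kernel is not even H\"older continuous; this disproves the general form of a conjecture of So. We also construct an invertible, fully elliptic Dirac operator whose heat supertrace is given by an absolutely convergent integral and grows exponentially in time.
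\end{abstract}

\maketitle

\section{Introduction}

The heat equation proof of the index theorem compares the supertrace of $e^{-tD^2}$ at $t=0$ and at $t=\infty$. On a non-compact manifold the supertrace has to be renormalized, and it then depends on $t$. Melrose \cite{Me} showed that for cylindrical ends its total variation in time is the eta term of Atiyah, Patodi and Singer. The method was extended to fibered cusps by Vaillant \cite{V} and to edge metrics by Albin \cite{A}. Related formulas for cusp operators on manifolds with corners and for boundary groupoids can be found in \cite{LM} and \cite{QS}.

Manifolds with a Lie structure at infinity \cite{ALN} provide a common setting for these geometries. In this setting Bohlen and Schrohe \cite[Theorem 1.1]{BS} state the formula
\begin{equation}\label{BSformula}
\lim_{t\to\infty}\StrV(e^{-tD^2})=\rint \AS(D)+{}^{\V}\eta(D),\qquad
{}^{\V}\eta(D)=-\frac12\int_0^\infty\StrV[D,De^{-tD^2}]\,dt .
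\end{equation}
(We use the numbering of the arXiv version, and the sign which results from the computation in its Section 6.) They assume that the Lie structure is renormalizable and is integrated by a Hausdorff groupoid with a smooth heat kernel, which is the pair groupoid over the interior. Their Theorem 1.2 identifies the limit with the Fredholm index if $D$ is fully elliptic and the groupoid is strongly amenable and of polynomial growth.

Two questions arise. The first is whether the smoothness of the heat kernel is automatic. This is known for holonomy groupoids of foliations \cite{H} and for $b$-, edge and asymptotically Euclidean structures \cite{Me}, \cite{A}, \cite{So}. The general statement is \cite[Conjecture 1.6]{So}, and it is recorded as open in \cite[Remark 4.8]{BS}, \cite{HLLS} and \cite{B}. The second is whether the limit in \eqref{BSformula} is the index of every Fredholm Dirac operator. We will show that both answers are negative, give sufficient conditions under which they are positive, and prove a version of the formula which needs no such conditions.

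\subsection{Overview}
\subsection*{Lie manifolds}
Let $(M,\A,\V)$ be a Lie manifold. Thus $M$ is a compact connected $n$-manifold with corners and $\A\to M$ is a Lie algebroid whose anchor is an isomorphism over the interior $M_0$. The sections $\V=\Gamma(\A)$ are vector fields tangent to all boundary faces. A metric $g$ on $\A$ induces a distance $\dd$ and a density $\mu$ on $M_0$. We write $\rho=\prod_F\rho_F$ for a product of defining functions of the boundary hypersurfaces.

As in \cite{BS}, $M$ is \emph{renormalizable} if, for each $f\in C^\infty(M)$, the integral $\zeta_f(z)=\int\rho^zf\,d\mu$ converges for large $\Re z$ and continues meromorphically to $\Cc$. Its constant Laurent coefficient at $z=0$ is denoted by $\rint f\,d\mu$. Applied to the fiberwise supertrace of a kernel on the diagonal, it defines $\StrV$. The renormalized integral has a finite \emph{order} $k\in\Nn_0$, see Lemma \ref{Lem:order}.

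\subsection*{Assumptions}
Whenever a Dirac operator occurs, $n$ is even, $\A$ is oriented, and $W=W^+\oplus W^-$ is a graded Hermitian Clifford module with a metric admissible $\A$-connection. Clifford multiplication $c(\xi)$ is skew-adjoint, and $D$ is the associated geometric Dirac operator. We write $\AS(D)$ for the top degree part of $(2\pi i)^{-n/2}\hat A(R)\wedge\mathrm{ch}(W/S)$ and set
\[
\ind D=\dim\ker_{L^2}D^+-\dim\ker_{L^2}D^-,\qquad
m(D)=\inf\{|\lambda|:\lambda\in\mathrm{spec}_{\mathrm{ess}}D\}.
\]
So $D$ is Fredholm if and only if $m(D)>0$. No assumption on an integrating groupoid is made.

\subsection*{Approach}
The renormalized integral involves derivatives transverse to the boundary, while a spectral gap controls only derivatives along $\V$. We lift arbitrary vector fields on $M$ to $M_0\times M_0$ and commute them with the resolvent. This follows the idea of Heitsch \cite{H} of lifting transverse directions to the groupoid. The commutators grow with the distance from the diagonal, and their exponential rate of growth is the \emph{transverse exponent} $\Lambda=\Lambda(M,g)\in[0,\infty]$ of Definition \ref{Def:exponent}. Weighted resolvent estimates in the manner of Combes and Thomas \cite{CT} then balance this rate against the spectral gap.

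\subsection{The main theorems}
For a smooth function $\phi$ on $M_0$ with $\phi,|d\phi|\in L^1(\mu)$ put
\[
\eta(D;\phi)=-\frac12\int_0^\infty\Str\big(\phi\,[D,De^{-tD^2}]\big)\,dt
=\frac12\int_0^\infty\Str\big(c(d\phi)De^{-tD^2}\big)\,dt .
\]
Brackets of odd operators are supercommutators, and time integrals are improper.

\begin{Thm}\label{Thm:general}
Let $D$ be a Fredholm geometric Dirac operator on an arbitrary Lie manifold.

\emph{i)} If $\phi_j\in C_c^\infty(M_0)$ are uniformly bounded and converge pointwise to $1$, then
\[
\ind D=\lim_{j\to\infty}\Big(\int\phi_j\,\AS(D)+\eta(D;\phi_j)\Big).
\]

\emph{ii)} If $M$ is renormalizable, then $\eta(D;\rho^z)$ continues meromorphically to a half-plane $\Re z>-\epsilon$, $\epsilon>0$. Its constant Laurent coefficient $\etar(D)$ at $z=0$ satisfies
\[
\ind D=\rint\AS(D)+\etar(D).
\]
\end{Thm}

The proof is short, and the transgression on which it rests is classical, cf.\ Callias \cite{C} and Stern \cite{St}. The harder problem is to compare $\etar$ with ${}^{\V}\eta$.

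\begin{Thm}\label{Thm:limit}
Let $(M,\A,\V)$ be a Lie manifold with $\Lambda<\infty$ and let $D$ be a geometric Dirac operator.

\emph{i)} For $t>0$ the restriction of the heat kernel to the diagonal extends smoothly to $M$. If $M$ is renormalizable, then for all $T>0$
\[
\StrV(e^{-TD^2})=\rint\AS(D)-\frac12\int_0^T\StrV[D,De^{-tD^2}]\,dt .
\]

\emph{ii)} If $M$ is renormalizable of order $k$ and
\begin{equation}\label{gap}
m(D)>\tfrac12\,k\Lambda ,
\end{equation}
then $\StrV(e^{-tD^2})=\ind D+O(e^{-\epsilon t})$ as $t\to\infty$, for some $\epsilon>0$. In particular \eqref{BSformula} holds and ${}^{\V}\eta(D)=\etar(D)$.
\end{Thm}

Neither amenability nor polynomial growth is required. The exponent is finite for $b$- and edge structures and for all equivariant compactifications of Lie groups, and it vanishes for manifolds with fibered corners, see Section \ref{sec:transverse}. If $k\Lambda=0$, as for $b$-manifolds with corners and for fibered corners of any depth, then \eqref{gap} holds for every Fredholm operator.

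\begin{Thm}\label{Thm:counter}
\emph{i)} There is a renormalizable Lie manifold, integrated by a Hausdorff groupoid of polynomial growth which is the pair groupoid over the interior, with the following property. For every $t>0$ the heat kernel of the Laplacian, restricted to the units, is not H\"older continuous of any exponent, and its renormalized trace does not exist.

\emph{ii)} Let $0<m<m_1<\frac12$. The flat manifold $\Rr^3\times S^1$ is the interior of a renormalizable spin Lie manifold with $\Lambda<\infty$, which carries a twisted spin Dirac operator $D$ with the following properties.
\begin{enumerate}
\item There is an integrating groupoid which is Hausdorff, strongly amenable, of polynomial growth, equal to the pair groupoid over the interior, and has a smooth heat kernel.
\item $D$ is fully elliptic and $D^2\geq m^2$. In particular $\ind D=0$.
\item The fiberwise supertrace of $e^{-tD^2}$ is integrable for every $t>0$, and there is a $c_0>0$ such that for large $t$
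\[
|\StrV(e^{-tD^2})|\geq c_0\,e^{(\frac14-m_1^2)t}.
\]
\end{enumerate}
\end{Thm}

The second example satisfies all hypotheses of \cite[Theorems 1.1 and 1.2]{BS}, so those theorems do not hold as stated. By the integrability in (3), no other choice of $\rho$ repairs them. We do not know whether the constant $\frac12$ in \eqref{gap} is optimal, and we do not claim that \eqref{gap} is necessary for each individual Lie structure; for edge metrics compare \cite{A}.

The second section contains the weighted estimates. In the third section we discuss the renormalized supertrace and prove Theorem \ref{Thm:general}. The transverse exponent is introduced in Section four, and Theorem \ref{Thm:limit} is proved in Section five. The last section contains the two counterexamples.

\section{Heat kernel estimates on Lie manifolds}

The manifold $(M_0,g)$ is complete and all covariant derivatives of its curvature are bounded \cite{ALN}. Its injectivity radius is positive \cite{Bui}. We may therefore use the Sobolev spaces $H^l$, the uniform elliptic estimates and the Sobolev embeddings of a manifold of bounded geometry \cite{Sh}. Mollifying the distance in small normal charts gives, for each $\epsilon>0$, smooth functions $\psi_p$ such that
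\[
|\psi_p-\dd(\cdot,p)|\leq1,\qquad |d\psi_p|\leq1+\epsilon,
\]
with all higher derivatives bounded uniformly in $p\in M_0$.

Fix a smooth positive density $\nu$ on $M$ and write $\mu=J^{-1}\nu$. Then $J\in C^\infty(M)$ is the absolute value of the determinant of the anchor, and $\Gamma(TM)\subset J^{-1}\V$ by Cramer's rule. If $w$ is a product of powers of $J$ and the $\rho_F$, then $V\log w\in C^\infty(M)$ for $V\in\V$. For $J$ this follows from $V\log J=\dv_\nu V-\dv_\mu V$. Hence
\begin{equation}\label{weight}
w(q)\leq w(p)\,e^{C\dd(q,p)} .
\end{equation}

By a \emph{generalized Laplacian} we mean an operator $P\in\Diff^2_\V(M;W)$ which is the sum of $\nabla^*\nabla$, for a metric connection $\nabla$, and a self-adjoint endomorphism. We write $R(\lambda)=(P-\lambda)^{-1}$ and denote the kernel of $e^{-tP}$ by $\kappa_t(q,p)$.

\begin{Lem}\label{Lem:resolvent}
Let $P\geq\omega$, $a\geq0$ and $\omega'<\omega-a^2$. Let $\epsilon,c_1>0$ be small, and let $\Gamma=\{\omega'+c_1|y|+iy:y\in\Rr\}$. For each $l\in2\Zz$ the operator
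\[
R(\lambda)\colon e^{b\psi_p}H^l\to e^{b\psi_p}H^{l+2}
\]
is bounded, uniformly in $p$, in $|b|\leq a$, and in $\lambda$ on or to the left of $\Gamma$.
\end{Lem}

\begin{proof}
For $P_b=e^{-b\psi_p}Pe^{b\psi_p}$ we have
\[
\Re\langle P_bu,u\rangle=\langle Pu,u\rangle-b^2\big\||d\psi_p|u\big\|^2,\qquad
|\Im\langle P_bu,u\rangle|\leq C\|\nabla u\|\|u\| .
\]
If $a^2(1+\epsilon)^2<\omega-\omega'$, the numerical ranges of the $P_b$ lie in a fixed sector of opening less than $\pi$ with vertex to the right of $\omega'$. For small $c_1$ we obtain $\|(P_b-\lambda)^{-1}\|\leq C(1+|\lambda|)^{-1}$ on $L^2$, so $P_b(P_b-\lambda)^{-1}$ is uniformly bounded. The resolvent commutes with $P_b+C$, which is an isomorphism $H^{l+2}\to H^l$ for large $C$. This gives the bounds on the Sobolev scale. Finally, $(P_b-\lambda)^{-1}=e^{-b\psi_p}R(\lambda)e^{b\psi_p}$ follows by approximating $\psi_p$ with bounded functions.
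\end{proof}

\begin{Lem}\label{Lem:chain}
In the situation of Lemma \ref{Lem:resolvent} fix $p\in M_0$. Let $B_1,\dots,B_j$ be differential operators of order at most two. Suppose that the coefficients of $B_i$ and each of their covariant derivatives are $O(e^{a_i\dd(\cdot,p)})$, where $a_i\geq0$ and $\sum a_i\leq2a$. Let $T$ be a product, in any order, of the $B_i$ and of $l+j$ factors $R(\lambda)$. If $l\geq2n+N$, then the kernel of $T$ satisfies
\[
|\nabla_q^NT(q,p)|\leq Ce^{a\dd(q,p)} .
\]
The constant is independent of $p$ and $\lambda$, and linear in the bounds for each $B_i$.
\end{Lem}

\begin{proof}
The Dirac measure $\delta_p$ is bounded in $e^{-a\psi_p}H^{-2n}$. Each $B_i$ costs two derivatives and raises the exponent of the weight by $a_i$, so the exponent stays in $[-a,a]$. Each resolvent gains two derivatives. Thus $T\delta_p$ is bounded in $e^{a\psi_p}H^{2l-2n}$, and the Sobolev embedding applies.
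\end{proof}

We pass from resolvents to the heat operator by means of
\begin{equation}\label{contour}
e^{-tP}=\frac{(l-1)!}{2\pi i\,t^{l-1}}\int_\Gamma e^{-t\lambda}R(\lambda)^l\,d\lambda,\qquad
\int_\Gamma|e^{-t\lambda}|\,|d\lambda|\leq Ct^{-1}e^{-\omega't}.
\end{equation}

\begin{Cor}\label{Cor:parameter}
Let $P_y$ be generalized Laplacians depending polynomially on $y=(y_1,y_2,y_3)\in[-1,1]^3$. Let $w_1,w_2,w_3$ be monomials in the $\rho_F$ such that $\partial_y^\beta P_y\in w^\beta\Diff^1_\V$ for all $\beta\neq0$. Then for fixed $t>0$, uniformly in $y$,
\[
|\partial_y^\beta\kappa_t(p,p)|\leq Cw^\beta(p).
\]
\end{Cor}

\begin{proof}
Differentiate \eqref{contour} using $\partial_yR=-R(\partial_yP)R$. Then apply \eqref{weight} and Lemma \ref{Lem:chain} with $a$ sufficiently large.
\end{proof}

\begin{Lem}\label{Lem:Q}
If $0<m'<m(D)$, there is a function $0\leq Q\in C_c^\infty(M_0)$ with $D^2+Q\geq m'^2$.
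\end{Lem}

\begin{proof}
Let $m'<m''<m(D)$. The spectral projection $E$ of $D^2$ for $[0,m''^2]$ has finite rank, and $D^2+m''^2E\geq m''^2$. Given $\epsilon>0$ choose $\chi\in C_c^\infty(M_0)$ with $0\leq\chi\leq1$ and $\|E-\chi E\chi\|\leq\epsilon$. Then $E\leq\chi^2+\epsilon$, and $Q=m''^2\chi^2$ works for small $\epsilon$.
\end{proof}

For $P=D^2$ we set $K_t(p)=\str\kappa_t(p,p)$. We will use the local index theorem in the following form \cite[Theorem 4.1]{BGV}, the uniformity being a consequence of bounded geometry \cite{R}. For every $N$,
\begin{equation}\label{local}
K_t=\sum_{j=0}^Nt^j\alpha_j+O(t^{N+1})\quad\text{uniformly on }M_0\text{ as }t\to0,\qquad \alpha_0\,\mu=\AS(D).
\end{equation}
The $\alpha_j$ are universal polynomials in the curvatures and their covariant derivatives. Hence they belong to $C^\infty(M)$.

\section{The renormalized supertrace}

\begin{Lem}\label{Lem:order}
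Let $M$ be renormalizable. There is a $k\in\Nn_0$ such that for all $\theta\in(0,1)$ and $f\in C^\infty(M)$
\begin{equation}\label{order}
\Big|\rint f\,d\mu\Big|\leq C_\theta\|f\|_{C^k(M)}^{1-\theta}\|f\|_{C^{k+1}(M)}^\theta .
\end{equation}
We call the least such $k$ the order. If $f\in L^1(\mu)$, then $\rint f\,d\mu=\int f\,d\mu$.
\end{Lem}

\begin{proof}
Fix a disc $B$ about $0$ which meets the half-plane of convergence. Consider the set of those $f$ for which $\pi\zeta_f$ is holomorphic and bounded by $j$ on $B$, for some monic polynomial $\pi$ of degree at most $j$ with zeros in $\overline B$. These sets are closed by Montel's theorem and cover $C^\infty(M)$. By Baire's theorem one of them has an interior point. So the number of poles of $\zeta_f$ in $B$, counted with multiplicity, is bounded independently of $f$. By linearity a single polynomial $\pi$ removes all of them. The map $f\mapsto\pi\zeta_f\in\mathcal O(B)$ has a closed graph and is thus continuous, which gives \eqref{order} for some $k$. If $f$ is integrable, then $\zeta_f(z)\to\int f\,d\mu$ as $z\downarrow0$ by dominated convergence.
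\end{proof}

\begin{Exa}\label{Exa:monomial}
Suppose that $J$ is a positive smooth multiple of $\prod_F\rho_F^{k_F+1}$ with $k_F\in\Nn_0$. Then $M$ is renormalizable and $k\leq\max_p\sum_{F\ni p}k_F$. Indeed, in a chart $k_F$ integrations by parts in each variable $\rho_F$ reduce $\zeta_f$ to integrals $\int h\prod\rho_F^{z-1}d\nu$. These continue to $\Cc$ for smooth $h$. On $\Re z>-\theta/n$, away from $z=0$, the continuation is bounded by the H\"older norm $\|h\|_{C^\theta}$. In particular $k=0$ for $b$-manifolds with corners.
\end{Exa}

Let $E$ be an odd operator which maps $H^{-l}$ to $H^l$ for all $l$, and let $\phi\in C_c^\infty(M_0)$. Since $\Str(\phi ED)=-\Str(D\phi E)$ and $[D,\phi]=c(d\phi)$, we have
\begin{equation}\label{defect}
\Str(\phi\,[D,E])=-\Str(c(d\phi)E).
\end{equation}
We read both sides as integrals over the diagonal, on which the kernels are bounded. As $M_0$ is complete, a cut-off argument extends \eqref{defect} to all smooth $\phi$ with $\phi,|d\phi|\in L^1(\mu)$.

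\begin{proof}[Proof of Theorem \ref{Thm:general}]
Let $\Pi$ be the projection onto $\ker_{L^2}D$. We have
\begin{equation}\label{dt}
\partial_tK_t(p)=-\tfrac12\,\str[D,De^{-tD^2}](p,p).
\end{equation}
Write $e^{-tD^2}=e^{-D^2/2}e^{-(t-1)D^2}e^{-D^2/2}$. The spectral theorem then shows that $K_t(p)\to\str\Pi(p,p)$ as $t\to\infty$, pointwise and boundedly. We integrate \eqref{dt} against $\phi$ and over time. In view of \eqref{local}, the integral defining $\eta(D;\phi)$ converges, and
\begin{equation}\label{basic}
\int\phi\,\str\Pi(p,p)\,d\mu(p)=\int\phi\,\AS(D)+\eta(D;\phi).
\end{equation}
Since $\Pi$ has finite rank, assertion i) follows by dominated convergence.

For ii) we may take $\phi=\rho^z$ with $\Re z$ large, because $|d\log\rho|$ is bounded. Choose $Q$ as in Lemma \ref{Lem:Q}. If $Du=0$ and $u\in L^2$, then $u=(D^2+Q)^{-1}Qu$. By Lemma \ref{Lem:resolvent} with $\omega'=0$, the section $u$ lies in $e^{-a\psi_p}L^2$ for some $a>0$. By \eqref{weight}, $\rho^{-\epsilon}|u|^2$ is integrable for small $\epsilon$. So the left hand side of \eqref{basic} is holomorphic for $\Re z>-\epsilon$, and its value at $0$ is $\ind D$. The first term on the right is $\zeta_{\alpha_0}(z)$, which is meromorphic.
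\end{proof}

\begin{Rem}
The invariant $\etar(D)$ depends on the connection on $W$ only modulo $J$. In the situation of Example \ref{Exa:monomial} this means that only a finite jet at $\partial M$ matters. Indeed, a change by a smooth multiple of $J$ vanishes at infinity and preserves the index. It alters $\AS(D)$ by the differential of a form which is integrable together with its differential, and on a complete manifold such a differential has integral zero.
\end{Rem}

\section{Transverse regularity of the heat kernel}\label{sec:transverse}

We write $(q,p)$ for points of $M_0\times M_0$ and put $r(q,p)=q$, $s(q,p)=p$. For $V\in\V$ let $\tilde V$ denote $V$ acting in the variable $q$. A \emph{lift} of a smooth vector field $X$ on $M$ is a smooth vector field
\[
L=Y_p(q)+X(p)
\]
on $M_0\times M_0$ which is tangent to the diagonal. Here $X$ need not be tangent to $\partial M$.

Fix vector fields $X_i$, finite in number and spanning $TM$ at every point of $M$, together with lifts $L_i$ and a number $\Lambda'\geq0$. For $a\geq0$ let $\F_a$ be the space of smooth functions $F$ on $M_0\times M_0$ such that
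\[
|UF|\leq C_U\,e^{(a+j\Lambda')\dd}
\]
whenever $U$ is a product of fields $\tilde V$ and $L_i$ with $j$ factors of the second kind. Then $\F_a\F_b\subset\F_{a+b}$, $\tilde V\F_a\subset\F_a$ and $L_i\F_a\subset\F_{a+\Lambda'}$.

\begin{Def}\label{Def:exponent}
The number $\Lambda'$ is \emph{admissible} if the $X_i$ and $L_i$ can be chosen so that
\[
r^*C^\infty(M)\subset\F_0\qquad\text{and}\qquad[L_i,\tilde V]\in\F_{\Lambda'}\cdot\tilde\V\quad\text{for all }V\in\V .
\]
The \emph{transverse exponent} $\Lambda(M,g)$ is the infimum of the admissible numbers, and $\infty$ if there are none.
\end{Def}

Whether $\Lambda$ is zero, finite or infinite does not depend on $g$.

\begin{Prop}\label{Prop:transverse}
Let $\Lambda<\infty$ and let $P\geq\omega$ be a generalized Laplacian. Then $(t,p)\mapsto\kappa_t(p,p)$ extends smoothly to $(0,\infty)\times M$. For $N\in\Nn_0$ and $\omega'<\omega-(N\Lambda/2)^2$ there are $C$ and $l$ such that
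\[
\|p\mapsto\kappa_t(p,p)\|_{C^N(M)}\leq Ct^{-l}e^{-\omega't},\qquad t>0 .
\]
\end{Prop}

\begin{proof}
After adding a complementary bundle, with a generalized Laplacian $\geq\omega$ on it, we may assume that $W$ is trivial. Choose an admissible $\Lambda'$ such that $a=N\Lambda'/2$ satisfies $\omega'<\omega-a^2$. We let $P$ act in the variable $q$. By Definition \ref{Def:exponent} and the Leibniz rule,
\begin{equation}\label{ad}
[L_{i_1},[\dots[L_{i_j},P]\dots]]\in\F_{j\Lambda'}\cdot\Diff^2_\V .
\end{equation}

Let $I(q,p)=\delta_p(q)$ be the kernel of the identity with respect to $\mu$. A lift $L=Y_p+X$ is tangent to the diagonal, so $LI=-(\dv_\mu Y_p)I$. Choose $V_e\in\V$ with $g^{-1}=\sum V_e\otimes V_e$. Then
\[
\dv_\mu Y_p=-\sum_eg([L,\tilde V_e],\tilde V_e)\in\F_{\Lambda'} .
\]
Consequently any product of the $L_i$ maps $I$ to $I$ times a bounded function of $p$.

Now let $L^\alpha$ be a product of at most $N$ of the $L_i$. We apply the identity
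\begin{equation}\label{comm}
L\,R(\lambda)=R(\lambda)L-R(\lambda)[L,P]R(\lambda)
\end{equation}
repeatedly. It shows that $L^\alpha(R(\lambda)^lI)$ is a finite sum of terms
\begin{equation}\label{terms}
f(p)\,T(q,p).
\end{equation}
Here $f$ is bounded, and $T$ is a product of $l+j$ resolvents and $j$ commutators of the form \eqref{ad}, which together contain at most $N$ lifts.

We have to justify \eqref{comm}. Let $f_e$ be the components of an embedding of $M$ into Euclidean space, and choose $E_e\in\Gamma(TM)\subset J^{-1}\V$ with $\sum df_e\otimes E_e=\mathrm{id}$. Then $Y_p=\sum(Lr^*f_e)E_e$. The algebra generated by the $\F_b$ and $r^*J^{-1}$ is therefore stable under $\tilde V$, $L$, $Y_p$ and $X=L-Y_p$. By \eqref{weight}, the coefficients of $L$ and of the operators \eqref{ad}, and each of their derivatives in $q$ and $p$, grow at most exponentially in $q$, locally uniformly in $p$. If $\lambda$ is real and very negative, all distributions in the computation thus lie in exponentially weighted Sobolev spaces on which $P-\lambda$ is invertible by Lemma \ref{Lem:resolvent}. There \eqref{comm} is verified by applying $P-\lambda$ to both sides. The expansion into the terms \eqref{terms} extends to $\lambda\in\Gamma$ by analytic continuation, since for large $l$ both sides are holomorphic in $\lambda$.

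The growth rates of the commutators in $T$ add up to at most $N\Lambda'=2a$. Lemma \ref{Lem:chain} and \eqref{contour} give, for $l$ large depending on $N$ and $N'$,
\begin{equation}\label{offdiag}
|\nabla_q^{N'}L^\alpha\kappa_t(q,p)|\leq Ct^{-l}e^{-\omega't}e^{a\dd(q,p)} .
\end{equation}
Derivatives in $t$ are estimated in the same way, locally uniformly in $t$. On the diagonal $X^\alpha(\kappa_t(p,p))=(L^\alpha\kappa_t)(p,p)$. Since the $X_i$ span $TM$, all derivatives of $\kappa_t(p,p)$ in the charts of $M$ are bounded on $M_0$. This yields the smooth extension and the estimate.
\end{proof}

\begin{Rem}\label{Rem:groupoid}
Suppose that $M_0\times M_0$ is the interior of a Hausdorff integrating groupoid $\G$ to which the $L_i$ extend smoothly. Then the $L_i$ and the $\tilde V$ span $T\G$, and \eqref{offdiag} shows that the heat kernel is smooth on $\G\times(0,\infty)$. This applies to all the examples below.
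\end{Rem}

\begin{Exa}\label{Exa:group}
Let a connected Lie group $G$ act smoothly on $M$, freely and transitively on $M_0$. Put $\A=\mathfrak g\times M$ and $\G=G\ltimes M$, with $g$ induced by an inner product on $\mathfrak g$. In the coordinates $(\gamma,p)\mapsto(\gamma p,p)$ take $L=(0,X)$. It commutes with $\tilde V$ for $V\in\mathfrak g$, and $r^*f(\gamma,p)=f(\gamma p)$. An element at distance $\dd$ from the identity is a product of at most $\dd+1$ elements of a fixed compact set. By the chain rule its derivatives of order $j$ on $M$ are $O(e^{j\Lambda'\dd})$, with $\Lambda'$ independent of $j$. Hence $\Lambda<\infty$.
\end{Exa}

\begin{Lem}\label{Lem:double}
Let $Z$ be a compact manifold with corners with interior $M_0\times M_0$. Let $\tau$ be a product of boundary defining functions of $Z$ which is bounded below on the diagonal. Suppose that for some $b\in\Nn$:
\begin{enumerate}
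\item $r$ and $s$ extend smoothly to $Z$, and the $\tilde V$ extend to $b$-vector fields;
\item every smooth vector field on $M$ has a lift $L$ such that $\tau^bL$ is smooth on $Z$;
\item $\tau^bY\in C^\infty(Z)\cdot\tilde\V$ for every smooth vector field $Y$ on $Z$ with $ds(Y)=0$.
\end{enumerate}
Then $\Lambda<\infty$. If $\tau^{-1}$ is bounded by a polynomial in $\dd$, then $\Lambda=0$.
\end{Lem}

\begin{proof}
By (1) the functions $\tilde V\log\tau$ are bounded, so $\tau^{-1}\leq Ce^{\beta\dd}$ for some $\beta$. The fields $\tilde V$ preserve $\tau^{-j}C^\infty(Z)$, and the lifts map it to $\tau^{-j-b-1}C^\infty(Z)$. The field $\tau^b[L,\tilde V]$ is smooth and $s$-vertical, so $[L,\tilde V]\in\tau^{-2b}C^\infty(Z)\cdot\tilde\V$. Thus $(2b+1)\beta$ is admissible. In the polynomial case $\beta$ is arbitrarily small.
\end{proof}

\begin{Exa}
\emph{i)} Let $Z$ be the double space of the $b$-calculus on a manifold with corners \cite{MP}, of the edge calculus \cite{Ma}, or of the calculus on a manifold with fibered corners \cite{MM}, \cite{DLR}. Let $\tau$ define the faces which do not meet the lifted diagonal. On $\G=\{\tau>0\}$ the map $s$ is a submersion whose kernel is spanned by $\tilde\V$. On $Z$ it is a $b$-fibration, and the local normal form of a $b$-fibration gives (2). A comparison of lifted densities shows that the determinant of a frame of $\tilde\V$, relative to the vertical $b$-vector fields, is a unit times a monomial in the factors of $\tau$. Cramer's rule then gives (3). Hence $\Lambda<\infty$.

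\emph{ii)} In the case of fibered corners let $x_i$ define the face $F_i$, and put $w_i=\prod_{F_j\geq F_i}x_j$. Extend the fibration of $F_i$ to a vector valued function $y_i$ on $M$, using an iterated fibered tube system and a cut-off in $x_i$. Then $|dx_i|\leq Cx_iw_i$ and $|dy_i|\leq Cw_i$. In projective coordinates on $Z$, the function $\tau^{-1}$ is bounded by a polynomial in
\[
\frac{x_i(q)}{x_i(p)},\quad\frac{x_i(p)}{x_i(q)},\quad
\frac{|x_i(q)-x_i(p)|}{x_i(p)w_i(p)},\quad\frac{|y_i(q)-y_i(p)|}{w_i(p)} .
\]
As $|d(1/x_i)|$ is bounded, $x_i$ changes by at most a factor $1+C\dd$ along a minimizing geodesic from $p$ to $q$. Integrating $dx_i$ and $dy_i$ along this geodesic bounds all four quantities by polynomials in $\dd$. Hence $\Lambda=0$.
\end{Exa}

\section{The Fredholm index}

\begin{proof}[Proof of Theorem \ref{Thm:limit}]
\emph{i)} The smoothness is contained in Proposition \ref{Prop:transverse}. By that proposition and Lemma \ref{Lem:order} we may apply the renormalized integral to \eqref{dt} and exchange it with $\partial_t$. It remains to show that $K_t\to\alpha_0$ in $C^N(M)$ as $t\to0$, for every $N$.

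Put $f_t=K_t-\sum_{j\leq N'}t^j\alpha_j$. For $t\leq1$ we have $\|f_t\|_{C^0}=O(t^{N'+1})$ by \eqref{local}. Moreover $\|f_t\|_{C^{2N}}=O(t^{-l})$ with $l$ independent of $N'$. For $N'>l$ the inequality $\|f\|_{C^N}^2\leq C\|f\|_{C^0}\|f\|_{C^{2N}}$ gives $\|f_t\|_{C^N}=O(t)$, as required.

\emph{ii)} Choose $k\Lambda/2<m'<m(D)$, and let $P=D^2+Q\geq m'^2$ be as in Lemma \ref{Lem:Q}. Denote the fiberwise supertrace of $e^{-tP}$ by $K_t^P$. Proposition \ref{Prop:transverse} gives, for $t\geq1$ and some $\epsilon>0$,
\[
\|K_t^P\|_{C^k(M)}\leq Ce^{-\epsilon t},\qquad\|K_t^P\|_{C^{k+1}(M)}\leq Ce^{Ct} .
\]
By \eqref{order} with $\theta$ small, $\StrV(e^{-tP})$ decays exponentially.

Next consider
\[
e^{-tD^2}-e^{-tP}=\int_0^te^{-(t-t')D^2}Q\,e^{-t'P}\,dt',\qquad t\geq2 .
\]
The operators $e^{-D^2}Q$ and $Qe^{-P}$ are of trace class, since $Q$ has compact support. We use the first for $t'\leq1$ and the second for $t'\geq1$. The norms $\|e^{-tP}\|$ and $\|e^{-tD^2}-\Pi\|$ decay exponentially. Hence the integral converges exponentially fast in trace norm to
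\[
\int_0^\infty\Pi Qe^{-t'P}\,dt'=\Pi QP^{-1}=\Pi ,
\]
where we used $\Pi P=\Pi Q$. The function $K_t-K_t^P$ is smooth on $M$. It is also integrable, being the fiberwise supertrace of a trace class operator. By Lemma \ref{Lem:order},
\[
\StrV(e^{-tD^2})=\StrV(e^{-tP})+\Str(e^{-tD^2}-e^{-tP})=\ind D+O(e^{-\epsilon't})
\]
for some $\epsilon'>0$. The remaining assertions follow from i) and Theorem \ref{Thm:general}.
\end{proof}

\section{Counterexamples}

\subsection*{A heat kernel which is not smooth}
We use the flat quotient of $\Rr^3$ by an irrational screw motion. This manifold was considered by Gromov, and Minerbe \cite{Mi} relates its injectivity radius to the arithmetic of the angle. A bar denotes radial compactification.

\begin{proof}[Proof of Theorem \ref{Thm:counter} i)]
Choose $\alpha\notin2\pi\mathbb Q$ such that $\epsilon_j=|e^{ij\alpha}-1|$ satisfies $\epsilon_j\leq e^{-j^3}$ for infinitely many $j\in\Nn$. Such angles form a residual set. Let
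\[
\tilde M=\overline\Cc\times\Rr,\qquad T(w,h)=(e^{i\alpha}w,h+1),\qquad M=\tilde M/T^\Zz .
\]
The group $\Rr^3$ acts on $\tilde M$ by translations, and $T$ normalizes this action. So $\tilde\G=(\Rr^3\ltimes\tilde M)/\Zz$ is a Hausdorff Lie groupoid over the compact manifold $M$. Its algebroid is a Lie structure for which the flat metric is compatible. It is renormalizable by Example \ref{Exa:monomial}, with $\rho=(1+|w|^2)^{-1/2}$.

Let $\mathcal N\subset\tilde\G$ consist of the units and of the isotropy groups over $M_0$. The latter are given by the translations
\[
T^j(w,h)-(w,h)=((e^{ij\alpha}-1)w,\,j),\qquad j\in\Zz .
\]
For $j\neq0$ these leave every compact set as $|w|\to\infty$, because $\epsilon_j\neq0$. Hence $\mathcal N$ is a closed, \'etale, normal subgroupoid. The quotient $\G=\tilde\G/\mathcal N$ is therefore a Hausdorff Lie groupoid with the same algebroid, and $\G_{|M_0}=M_0\times M_0$. Its source fibers are quotients of $\Rr^3$, so it has polynomial growth.

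By the method of images, the heat kernel of the scalar Laplacian satisfies
\[
(4\pi t)^{3/2}\kappa_t(p,p)=1+f(w),\qquad f(w)=\sum_{j\neq0}e^{-(j^2+\epsilon_j^2|w|^2)/4t} .
\]
By dominated convergence $f$ tends to $0$ at $\partial M$. For the chosen $j$ and $|w|=1/\epsilon_j$, however, we have $f(w)\geq e^{-(j^2+1)/4t}$ and $\rho\leq e^{-j^3}$. Thus $f$ is not $O(\rho^\theta)$ for any $\theta>0$.

The integral $\zeta_f(z)=\int\rho^zf\,d\mu$ converges for $z>2$. For $1\leq z<2$ it diverges, since it is at least a constant times $e^{-j^2/4t}\epsilon_j^{z-2}$ for each $j$. As $f\geq0$, Landau's theorem on Laplace transforms of positive measures shows that $z=2$ is a singular point. It is not a pole, because $f\to0$ at infinity implies $(z-2)\zeta_f(z)\to0$ as $z\downarrow2$. So $\zeta_f$ has no meromorphic continuation, whereas $\zeta_1$ has one.
\end{proof}

On $M\times S^1$ the same argument shows that the heat kernel of the geometric Dirac operator $d+d^*$ is not smooth, since the scalar Laplacian is a direct summand of its square.

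\subsection*{A divergent heat supertrace}
The idea is to place, at height $u$, a magnetic flux of size $e^{-u}$ in a plane. The field itself tends to zero as $u\to-\infty$, but the flux outweighs the decay caused by the spectral gap.

\begin{proof}[Proof of Theorem \ref{Thm:counter} ii)]
\emph{The Lie manifold.} Let $G=\Rr_u\times\Rr^2_v\times S^1_\theta$ with the flat metric, where $S^1=\Rr/2\pi\Zz$. The coordinates
\[
\xi=(1+e^{-u})^{-1},\qquad\sigma=\xi v
\]
identify $G$ with the interior of $M=[0,1]_\xi\times\overline{\Rr^2_\sigma}\times S^1$. The boundary defining functions are $\xi$, $1-\xi$ and $\langle\sigma\rangle^{-1}=(1+|\sigma|^2)^{-1/2}$. The vector fields
\[
\partial_u=\xi(1-\xi)\partial_\xi+(1-\xi)\,\sigma\cdot\partial_\sigma,\qquad
\partial_{v_j}=\xi\,\partial_{\sigma_j},\qquad\partial_\theta
\]
are smooth on $M$ and tangent to all faces. So translations extend to an action of $G$ on $M$. Since $\mu=\xi^{-3}(1-\xi)^{-1}d\xi\,d\sigma\,d\theta$, Example \ref{Exa:monomial} shows that $M$ is renormalizable.

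The groupoid $\G=G\ltimes M$ is Hausdorff, has polynomial growth and restricts to the pair groupoid over $M_0$. As $G$ is abelian and $M_0$ is a dense free orbit, $C^*(\G)=C(M)\rtimes G$ acts faithfully on $L^2(M_0)$. This is the strong amenability of \cite{BS}. By Example \ref{Exa:group} and Remark \ref{Rem:groupoid} we have $\Lambda<\infty$, and the heat kernel is smooth on $\G$. This proves (1).

\emph{The operator.} Choose smooth functions on $\Rr$ as follows:
\begin{itemize}
\item $\Phi$ is nondecreasing, equal to $m$ for $u\leq-1$ and to $m_1$ for $u\geq0$;
\item $\chi\geq0$ is equal to $1$ for $u\leq0$ and to $0$ for $u\geq1$;
\item $\beta$ is nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$.
\end{itemize}
Put
\[
A=\chi(u)\,\beta(|\sigma|^2)\,\frac{\sigma_1dv_2-\sigma_2dv_1}{|\sigma|^2} .
\]
Both $A$ and $\Phi\,d\theta$ are smooth sections of $\A^*$. The coefficient $B$ of $dv_1\wedge dv_2$ in $dA$ is
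\begin{equation}\label{flux}
B=2\chi\xi\,\beta'(|\sigma|^2)\geq0,\qquad\int_{\Rr^2}B\,dv=2\pi\chi/\xi .
\end{equation}
For $s\in[-1,1]$ let $D_s$ be the Dirac operator on the trivial spinor bundle, twisted by the connection $d+i(\Phi\,d\theta+sA)$. Thus $D_s=D_0+sC$ with $C=ic(A)$. We take $D=D_1$.

Let $\gamma=ic(d\theta)$, an odd self-adjoint involution. On the Fourier mode $e^{ij\theta}$ we have $D_s=(j+\Phi)\gamma+D_s'$, where $D_s'$ is self-adjoint and anticommutes with $\gamma$. Hence
\[
\Re\langle D_sf,\gamma f\rangle=\langle(j+\Phi)f,f\rangle .
\]
The function $j+\Phi$ has constant sign and modulus at least $m$, so $\|D_sf\|\geq m\|f\|$. The operators on the source fibers over $\partial M$ have the same form, with the coefficients evaluated along an orbit of $G$. They are invertible for the same reason. This proves (2).

\emph{Reduction to the linear term.} Fix $t>0$. Let $K^s$ be the fiberwise supertrace of $e^{-tD_s^2}$, and put $K'=\partial_sK^s|_{s=0}$. We claim that
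\begin{equation}\label{linear}
K^s-sK'\in L^1(\mu)\qquad\text{and}\qquad\int(K^s-sK')\,d\mu=0 .
\end{equation}

There are two symmetries. First, $K^s$ is invariant under rotations of $v$. The reflection $v_2\mapsto-v_2$, composed with $c(dv_2)$, is an odd unitary which conjugates $D_s$ to $-D_{-s}$. Hence $K^s$ is an odd function of $s$. Secondly, let $D_{s,y}$ be obtained by replacing $\Phi$ with $m+y(\Phi-m)$. For $y=0$ the odd involution $\gamma$ commutes with $D_{s,0}^2$, so the fiberwise supertrace of $e^{-tD_{s,0}^2}$ vanishes identically.

We apply Corollary \ref{Cor:parameter} to the family $D_{s,y}^2+y'C$. The parameters $s$ and $y'$ have the weight $w_1=(1-\xi)\langle\sigma\rangle^{-1}$, and $y$ has the weight $w_2=\xi^4$. Since $\langle\sigma\rangle\geq\xi\langle v\rangle$, we have
\[
w_1^jw_2\leq e^{-|u|}\langle v\rangle^{-j},\qquad j=1,2,3 .
\]
Integration in $y$ from $0$ to $1$ gives $\partial_s^3K^s=O(e^{-|u|}\langle v\rangle^{-3})$, which is integrable. As $K^s$ is odd in $s$, the same bound holds for $\partial_sK^s-K'$ and for $K^s-sK'$.

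Now let
\[
E_{s,y}=\int_0^te^{-(t-t')D_{s,y}^2}\,C\,e^{-t'D_{s,y}^2}\,dt'
=-\partial_{y'}e^{-t(D_{s,y}^2+y'C)}\big|_{y'=0} .
\]
By Duhamel's formula $\partial_se^{-tD_{s,y}^2}=-[D_{s,y},E_{s,y}]$. For $\phi\in C_c^\infty(M_0)$, equation \eqref{defect} and the vanishing at $y=0$ yield
\[
\int\phi\,(\partial_sK^s-K')\,d\mu=\Str\big(c(d\phi)(E_{s,1}-E_{0,1}-E_{s,0}+E_{0,0})\big).
\]
By Corollary \ref{Cor:parameter}, the kernel of the combination of the four operators is $O(w_1^2w_2)=O(e^{-|u|}\langle v\rangle^{-2})$ on the diagonal. Take $\phi=\phi_0(u/R,v/R)$, where $\phi_0\in C_c^\infty(\Rr^3)$ equals $1$ near $0$. The right hand side is then $O(R^{-1}\log R)$. Letting $R\to\infty$ and integrating in $s$ proves \eqref{linear}.

\emph{The linear term.} Write the spinor space as $S_1\hat\otimes S_2$, corresponding to the variables $(u,\theta)$ and $v$. On the mode $e^{ij\theta}$ the operator $D_0^2$ is the sum of the scalar Laplacian in $v$ and
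\[
-\partial_u^2+(j+\Phi)^2\mp\Phi' ,
\]
the two signs belonging to the two halves of $S_1$. Let $k^\pm_{j,t}$ be the heat kernels of these two operators on $\Rr$. Since $\Phi'\geq0$, we have $k^+_{j,t}\geq k^-_{j,t}>0$.

By the Lichnerowicz formula, $\partial_sD_s^2|_{s=0}$ is a scalar operator plus $ic(dA)$. In Duhamel's formula the supertrace over $S_2$ annihilates everything except $iB\,c(dv_1)c(dv_2)$, which is $\pm B$ times the grading of $S_2$. Let $h^{(N)}_t$ denote the heat kernel of $\Rr^N$. Up to one overall sign we obtain
\[
K'(u,v,\theta)=\frac1\pi\int_0^t\!\!\int_{\Rr^3}q_{t'}(u,u')\,
h^{(2)}_{t-t'}(v-v')\,h^{(2)}_{t'}(v'-v)\,B(u',v')\,du'\,dv'\,dt',
\]
where
\[
q_{t'}(u,u')=\sum_{j\in\Zz}\Big(k^+_{j,t-t'}(u,u')k^+_{j,t'}(u',u)-k^-_{j,t-t'}(u,u')k^-_{j,t'}(u',u)\Big)\geq0 .
\]
The integrand is nonnegative, so Tonelli's theorem applies. The semigroup property, $h^{(2)}_t(0)=(4\pi t)^{-1}$ and \eqref{flux} give
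\begin{equation}\label{value}
\int|K'|\,d\mu=\Big|\int K'\,d\mu\Big|=\int_\Rr\frac\chi\xi\,a_t\,du,\qquad
a_t(u)=\sum_{j\in\Zz}(k^+_{j,t}-k^-_{j,t})(u,u).
\end{equation}

Let $\omega$ be the Brownian bridge from $u$ to $u$ in time $t$, for the generator $\partial_u^2$. By the Feynman--Kac formula,
\[
a_t(u)=\frac1{\sqrt{\pi t}}\sum_{j\in\Zz}
\mathbb E\Big[e^{-\int_0^t(j+\Phi(\omega))^2}\,\sinh\int_0^t\Phi'(\omega)\Big].
\]
Only paths which meet $[-1,0]$ contribute, so $a_t$ has Gaussian decay in $u$. Thus \eqref{value} is finite. By \eqref{linear} the function $K_t=K^1$ is integrable, and by Lemma \ref{Lem:order} the quantity \eqref{value} equals $|\StrV(e^{-tD^2})|$.

For a lower bound we keep only $j=0$ and use $0<\Phi\leq m_1$ and $\sinh x\geq x$. With $\ell=t'(t-t')/t$ this gives
\[
a_t(u)\geq\frac{e^{-m_1^2t}}{\sqrt{\pi t}}\int_0^t\!\!\int_\Rr h^{(1)}_\ell(u-u')\,\Phi'(u')\,du'\,dt' .
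\]
We have $\chi/\xi\geq\max(e^{-u}-1,0)$ on $\Rr$. On the support of $\Phi'$ we have $u'\leq0$, and hence
\[
\int_\Rr(e^{-u}-1)\,h^{(1)}_\ell(u-u')\,du=e^{\ell-u'}-1\geq e^\ell-1 .
\]
Since $\ell=t/4-(t'-t/2)^2/t$, we conclude that
\[
|\StrV(e^{-tD^2})|\geq(m_1-m)\frac{e^{-m_1^2t}}{\sqrt{\pi t}}\int_0^t(e^\ell-1)\,dt'
\sim(m_1-m)\,e^{(\frac14-m_1^2)t}
\]
as $t\to\infty$. This proves (3).
\end{proof}

\begin{Rem}
In this example $K_t$ tends to zero exponentially fast and uniformly on $M_0$. So uniform convergence of the heat kernel does not imply convergence of its renormalized supertrace. The integral defining ${}^{\V}\eta(D)$ diverges, while Theorem \ref{Thm:general} gives $\etar(D)=-\rint\AS(D)$.
\end{Rem}

\end{document}
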